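\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{corollary}[theorem]{\scshape Corollary}
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\newtheorem*{introtheorem}{\scshape Theorem \ref{t:main}}
\newtheorem*{introcorollary}{\scshape Corollary \ref{c:Z}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\scshape Definition}
\newtheorem{example}[theorem]{\scshape Example}
\newtheorem{remark}[theorem]{\scshape Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}

\title{Diophantine problems in nilpotent groups\\ via minimal definable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
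\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Garreta, Miasnikov and Ovchinnikov: unless it is virtually abelian, a finitely generated nilpotent group interprets the ring of integers of some number field by systems of equations. The proof uses no rings of scalars, no verbal width and no reduction to class $2$. We put Mal'cev's multiplication on a central subgroup which is definable by equations and has no infinite definable subgroup of smaller rank. Minimality alone makes its rational span a number field. The ring of integers is obtained on a subgroup of the center, with the group operation as its addition.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a new proof of the principal result of Garreta, Miasnikov and Ovchinnikov \cite{GMO}, according to which a ring of algebraic integers is interpretable by equations (e-interpretable) in every finitely generated nilpotent group that is not virtually abelian. Beyond linear algebra, the proof needs two textbook facts on nilpotent groups and the basic properties of fractional ideals of a number field.

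For a group or ring $R$, the \emph{Diophantine problem} $\D(R)$ is the problem of recognizing which finite systems of equations with coefficients in $R$ are solvable in $R$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}, $\D(\Z)$ is undecidable. Denef and Lipshitz \cite{DL} conjectured that $\Z$ is a Diophantine subset of the ring of integers $O$ of any number field, which makes $\D(O)$ undecidable too. This was proved by Koymans and Pagano \cite{KP}, and also by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}.

The passage from nilpotent groups to rings goes back to Mal'cev \cite{Malcev}, who recovered a unitary ring $R$ from commutation in $UT(3,R)$. Ershov \cite{Ershov} showed that a finitely generated nilpotent group has decidable first-order theory exactly when it is virtually abelian. For equations, Roman'kov \cite{Romankov} obtained undecidability in free nilpotent groups of large class, and Duchin, Liang and Shapiro \cite{DLS} obtained it for systems in all non-abelian free nilpotent groups of finite rank. The theorem of \cite{GMO} covers arbitrary finitely generated nilpotent groups. Together with \cite{KP} it gives the analog of Ershov's dichotomy for the Diophantine problem, as Catli and Myasnikov point out in \cite{CM}.

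\medskip
\noindent We prove the theorem in the following form.

\begin{introtheorem}
If a finitely generated nilpotent group $G$ is not virtually abelian, then the ring of integers $O$ of some number field $K$ is e-interpretable in $G$, and $\D(O)\leq_P\D(G)$. More precisely, $O$ is e-defined on a subgroup of $Z(G)$ consisting of commutators. If $G$ is virtually abelian, then $\D(G)$ is decidable.
\end{introtheorem}

The second sentence is an addition to the statement in \cite{GMO}. It says that each element of $O$ is represented by exactly one element of $G$, and that addition in $O$ is the group operation (Definition \ref{d:edefined}).

The only earlier proof known to us is that of \cite{GMO}. It has three stages. Finite verbal width is used to replace $G$ by $\overline G=G/\gamma_3(G)$, and then by the bilinear map $\overline G/Z(\overline G)\times\overline G/Z(\overline G)\to\overline G{}'$. Next, the largest ring of scalars of this map \cite{Myasnikov} is e-interpreted, its elements being endomorphisms coded by tuples. Finally, a ring of algebraic integers is e-interpreted in this commutative ring, which may have torsion and zero divisors. The last two stages are theorems of a separate paper \cite{GMOrings}.

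None of these stages occurs here. We start from a nontrivial torsion-free central subgroup of the form $\{[a,g]\mid g\in G\}$, and take in it a nontrivial e-definable subgroup $M$ of least rank. Every nontrivial e-definable subgroup of $M$ then has finite index. This property is used twice. First, it shows that Mal'cev's rule
\[
[x,b]*[a,y]=[x,y]
\]
gives, after rescaling, a multiplication on the whole of $M$ (Lemma \ref{l:product}). Second, it shows that an e-definable endomorphism of $M$ is zero or injective. So commutativity, associativity and the absence of zero divisors need only be tested with one argument equal to $[a,b]$, where they are obvious. Thus $M\otimes\Q$ is a number field, and its ring of integers is a finite sum of multiples of $M$ (Proposition \ref{p:field}). What we give up is canonicity: the largest ring of scalars is an invariant of $G$, whereas $M$ depends on choices.

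The ingredients have well-known sources. The multiplication is from \cite{Malcev}, and the same way of producing an identity element is known in nonassociative algebra as Kaplansky's trick \cite{Kaplansky}. Double centralizers, which make the multiplication well defined, appear in the treatment of $UT(n,\Z)$ in \cite{GMO}. Applying Schur's lemma to a minimal definable group is the idea behind Zilber's field theorem \cite[Theorem 9.1]{BN}; see also \cite{GH}, where fields are interpreted in stable torsion-free nilpotent groups. Our contribution is to run this idea with equations only, with the rank of an abelian group in place of a model-theoretic dimension.

The results of \cite{GMO} obtained by the nilpotent quotient argument and the maximal nilpotent subgroup argument, including the one on polycyclic groups, use only the statement of the theorem. Hence they too become independent of \cite{GMOrings}. Finally, combining the more precise statement with \cite{KP}, which is used nowhere else in our proofs, we get the following.

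\begin{introcorollary}
A finitely generated nilpotent group $G$ that is not virtually abelian has a central commutator $z$ of infinite order such that $\{(z^i,z^j,z^{ij})\mid i,j\in\Z\}$ is e-definable in $G$. In particular, $\D(G)$ is undecidable.
\end{introcorollary}

\section{Preliminaries}

\subsection{Interpretations by systems of equations}

Let $G$ be a group. A subset of $G^k$ is \emph{e-definable} if it is a coordinate projection of the solution set of a finite system of equations with coefficients in $G$. A map is e-definable if its graph is. Word maps with coefficients are e-definable. By joining systems and adding auxiliary variables, one sees that e-definable maps are closed under composition, and that e-definable sets are closed under finite intersections, Cartesian products, and images and preimages under e-definable maps. Definability always refers to the ambient group $G$.

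An \emph{e-interpretation} of a ring $R$ in $G$ is a surjection $\phi$ from an e-definable set onto $R$ for which the relations $\phi(u)=\phi(v)$, $\phi(u)+\phi(v)=\phi(w)$ and $\phi(u)\phi(v)=\phi(w)$ are e-definable. We need only a special case.

\begin{definition}\label{d:edefined}
A ring $R$ is \emph{e-defined on} a subgroup $H\leq G$ if $H$ is e-definable and there is a group isomorphism $\phi:H\to(R,+)$ for which the relation $\phi(u)\phi(v)=\phi(w)$ is e-definable.
\end{definition}

Such a $\phi$ is an e-interpretation, as the other two relations are given on $H$ by $u=v$ and $uv=w$.

As in \cite{GMO}, coefficients in an instance of a Diophantine problem are written as terms in a fixed finite generating set, and $\leq_P$ denotes polynomial-time many-one reducibility. The next lemma is standard.

\begin{lemma}\label{l:reduction}
Suppose that a finitely generated ring $R$ is e-defined, by means of $\phi$, on a subgroup of a finitely generated group $G$. Then $\D(R)\leq_P\D(G)$, and $\phi^{-1}$ takes Diophantine subsets of $R$ to e-definable subsets of $G$.
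\end{lemma}

\begin{proof}
Given a system over $R$, introduce a variable for each subterm. This yields linearly many equations of the forms $x=y$, $x+y=z$, $xy=z$ and $x=r$, where $r$ is $0$, $1$ or a generator. For each of these finitely many forms, fix a system over $G$ that e-defines the preimage under $\phi$ of its solution set. Replace each equation by a copy of the corresponding system, with fresh auxiliary variables. This takes polynomial time. On the original variables, the solutions of the new system are exactly the preimages of the solutions of the given one. Both claims follow.
\end{proof}

\subsection{Nilpotent groups and centralizers}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. The identities $[xx',y]=[x,y]^{x'}[x',y]$ and $[x,yy']=[x,y'][x,y]^{y'}$ show that
\begin{equation}\label{e:bilinear}
[xx',y]=[x,y][x',y]\quad\text{and}\quad[x,yy']=[x,y][x,y']\qquad\text{whenever }[x,y]\in Z(G).
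\end{equation}
We use two facts about a finitely generated nilpotent group \cite[Section 5.2]{Robinson}: its subgroups are finitely generated, and if it is infinite then its center contains an element of infinite order.

For a subset $S\subseteq G$ and a normal subgroup $M$ of $G$, put
\[
C(S;M)=\{x\in G\mid [x,s]\in M\text{ for all }s\in S\},\qquad C(S)=C(S;1).
\]

\begin{lemma}\label{l:centralizer}
If $G$ is finitely generated nilpotent and $M$ is an e-definable normal subgroup, then $C(S;M)$ is an e-definable subgroup for every $S\subseteq G$.
\end{lemma}

\begin{proof}
It is the preimage in $G$ of the centralizer of $\langle S\rangle M/M$ in $G/M$. So it is a subgroup, defined by the conditions $[x,s_i]\in M$, where $s_1,\dots,s_k$ generate $\langle S\rangle$.
\end{proof}

\section{Minimal subgroups and rings of algebraic integers}

In this section $G$ is any group.

\begin{definition}
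An e-definable subgroup $M\leq G$ is \emph{e-minimal} if it is free abelian of finite positive rank and all its nontrivial e-definable subgroups have finite index in it.
\end{definition}

We write such an $M$ additively and regard it as a subgroup of $M\otimes\Q$.

Let $O$ be the ring of integers of a number field $K$. Recall that a \emph{fractional ideal} is a nonzero finitely generated $O$-submodule $I$ of $K$. It is finitely generated as an abelian group, and there is a fractional ideal $J$ with $JI=O$ \cite[Chapter I, \S\S2--3]{Neukirch}. Here the product of two additive subgroups of $K$ is the additive subgroup generated by the products of their elements.

\begin{proposition}\label{p:field}
Let $M\leq G$ be e-minimal and let $*:M\times M\to M$ be biadditive and e-definable. Suppose that there are $0\neq e\in M$ and an integer $m\geq1$ such that
\[
e*v=v*e=mv\qquad\text{for all }v\in M.
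\]
Then $K=M\otimes\Q$, with the bilinear extension of $*$, is a number field, and its ring of integers $O$ is e-defined on a subgroup of $M$.
\end{proposition}

\begin{proof}
An e-definable endomorphism of $M$ is injective or zero. Indeed, its kernel is e-definable, so if the kernel is nontrivial then the image is finite, and hence trivial.

Fix $v,w\in M$ and consider the e-definable endomorphisms
\[
u\mapsto u*v-v*u,\qquad u\mapsto(u*v)*w-u*(v*w),\qquad u\mapsto u*v.
\]
The first two vanish at $e$, so they are zero. The third sends $e$ to $mv$, so it is injective if $v\neq0$. Thus $K$ is a commutative, associative, finite-dimensional $\Q$-algebra without zero divisors, with identity $e/m$. That is, $K$ is a number field.

Let $J$ be the inverse of the fractional ideal $OM$, and let $c_1,\dots,c_r$ generate $J$ as an abelian group. Then $O=JOM=JM=c_1*M+\dots+c_r*M$. Choose an integer $n\geq1$ with $nc_i\in M$ for all $i$. Then
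\[
nO=(nc_1)*M+\dots+(nc_r)*M
\]
is the image of an e-definable map $M^r\to M$, so it is an e-definable subgroup of $M$. The map $\phi:nO\to O$, $\phi(u)=u/n$, is an additive isomorphism, and $\phi(u)*\phi(v)=\phi(w)$ is equivalent to the e-definable condition $u*v=nw$.
\end{proof}

\section{Diophantine problems in nilpotent groups}

The virtually abelian case is known from \cite{Ershov}. For equations it has a familiar direct proof.

\begin{lemma}\label{l:va}
If $G$ is finitely generated and virtually abelian, then $\D(G)$ is decidable.
\end{lemma}

\begin{proof}
Fix a normal subgroup $L\cong\Z^k$ of finite index and a transversal $T$. Multiplication of normal forms $t\ell$, with $t\in T$ and $\ell\in L$, is computable, being determined by the action of $T$ on $L$ and the products of pairs of elements of $T$. In a given system substitute $x_i=t_iy_i$, with $t_i\in T$ and $y_i$ ranging over $L$. For each of the finitely many choices of the $t_i$, moving the coefficients to the left puts each equation in the form $g\prod_j(y_{i_j}^{\pm1})^{g_j}=1$, with known $g,g_j\in G$. If $g\notin L$, this has no solution. Otherwise it is a system of linear equations over $\Z$ in the coordinates of the $y_i$. Solvability of linear systems over $\Z$ is decidable.
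\end{proof}

\subsection{The main theorem}

From now on $G$ is a finitely generated nilpotent group.

\begin{lemma}\label{l:exists}
If $G$ is not virtually abelian, then there are $a\in G$ and an e-minimal subgroup $M\leq Z(G)$ contained in $\{[a,g]\mid g\in G\}$.
\end{lemma}

\begin{proof}
Put $Z=Z(G)$. The group $G/Z$ is infinite, so it has a central element $hZ$ of infinite order. Let $t$ be the order of the torsion subgroup of $Z$, so that $Z^t=\{z^t\mid z\in Z\}$ is free abelian of finite rank, and let $a=h^t$. By \eqref{e:bilinear}, the map $g\mapsto[a,g]=[h,g]^t$ is a homomorphism $G\to Z^t$. Its image is e-definable, and it is nontrivial because $a\notin Z$. Among the nontrivial e-definable subgroups of this image, take $M$ of least rank. A nontrivial e-definable subgroup of $M$ has the same rank as $M$, and hence finite index.
\end{proof}

\begin{lemma}\label{l:product}
Let $a\in G$, and let $M\leq Z(G)$ be an e-minimal subgroup contained in $\{[a,g]\mid g\in G\}$. Then $M$ has a multiplication $*$ that satisfies the hypotheses of Proposition \ref{p:field}.
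\end{lemma}

\begin{proof}
Choose $b\in G$ such that $e=[a,b]$ is a nontrivial element of $M$. By Lemma \ref{l:centralizer},
\[
B=C(C(b))\cap C(a;M)\qquad\text{and}\qquad A=C(C(a))\cap C(B;M)
\]
are e-definable subgroups. We have $b\in B$ because $e\in M$, and $a\in A$ because $B\leq C(a;M)$. By the definition of $A$, commutation maps $A\times B$ into $M$, and by \eqref{e:bilinear} it is a homomorphism in each variable there.

In particular, $\{[x,b]\mid x\in A\}$ and $\{[a,y]\mid y\in B\}$ are e-definable subgroups of $M$ containing $e$. By minimality, both contain $dM$ for some integer $d\geq1$. So for any $u,v\in M$ we may put
\begin{equation}\label{e:product}
u*v=[x,y],\qquad\text{where }x\in A,\quad y\in B,\quad[x,b]=du,\quad[a,y]=dv.
\end{equation}
If $x'$ is another choice for $x$, then $x^{-1}x'\in C(b)$. Hence $x^{-1}x'$ commutes with $y\in C(C(b))$, and $[x',y]=[x,y]$. In the same way the choice of $y$ does not matter, since $A\leq C(C(a))$. Thus $*$ is well defined. It is biadditive because commutation on $A\times B$ is a homomorphism in each variable. Its graph is e-defined by \eqref{e:product}, where $du$ and $dv$ are the group words $u^d$ and $v^d$. Finally, one may take $x=a^d$ when $u=e$, and $y=b^d$ when $v=e$. This gives
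\[
e*v=[a^d,y]=d^2v,\qquad u*e=[x,b^d]=d^2u.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:main}
If a finitely generated nilpotent group $G$ is not virtually abelian, then the ring of integers $O$ of some number field $K$ is e-interpretable in $G$, and $\D(O)\leq_P\D(G)$. More precisely, $O$ is e-defined on a subgroup of $Z(G)$ consisting of commutators. If $G$ is virtually abelian, then $\D(G)$ is decidable.
\end{theorem}

\begin{proof}
Suppose that $G$ is not virtually abelian, and take $M$ from Lemma \ref{l:exists}. By Lemma \ref{l:product} and Proposition \ref{p:field}, $K=M\otimes\Q$ is a number field whose ring of integers is e-defined on a subgroup of $M$. Lemma \ref{l:reduction} gives the reduction. The virtually abelian case is Lemma \ref{l:va}.
\end{proof}

\subsection{The ring of rational integers}

Since $[K:\Q]$ is the rank of $M$, the construction gives $O=\Z$ whenever $M$ is cyclic. This recovers the following cases from \cite{DLS,GMO}.

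\begin{example}
If $G$ is not virtually abelian and $Z(G)$ has rank one, then $M$ is cyclic. This covers $UT(n,\Z)$ for all $n\geq3$, as well as the generalized Heisenberg groups.
\end{example}

\begin{example}
Suppose that $C(b)=\langle b\rangle Z(G)$ and that $[a,b]$ is central of infinite order. Then $M=\{[a,y]\mid y\in C(b)\}=\langle[a,b]\rangle$ is e-definable and infinite cyclic, hence e-minimal. By Lemma \ref{l:product} and Proposition \ref{p:field}, $\Z$ is e-interpretable in $G$. In a free nilpotent group of class $c\geq2$ with basis $x_1,\dots,x_k$, $k\geq2$, the hypotheses are well known to hold for $b=x_1$ and the commutator $a=[x_2,x_1,\dots,x_1]$ of weight $c-1$.
\end{example}

For general $G$ we invoke \cite[Theorem 1.2]{KP}: for every number field $K$, the set $\Z$ is Diophantine in the ring of integers of $K$.

\begin{corollary}\label{c:Z}
A finitely generated nilpotent group $G$ that is not virtually abelian has a central commutator $z$ of infinite order such that $\{(z^i,z^j,z^{ij})\mid i,j\in\Z\}$ is e-definable in $G$. In particular, $\D(G)$ is undecidable.
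\end{corollary}

\begin{proof}
Let $\phi:H\to O$ be given by Theorem \ref{t:main}, and put $z=\phi^{-1}(1)$. By the quoted theorem and Lemma \ref{l:reduction}, the subgroup $\langle z\rangle=\phi^{-1}(\Z)$ is e-definable. The required set is the restriction to $\langle z\rangle$ of the relation $\phi(u)\phi(v)=\phi(w)$. So $\Z$ is e-defined on $\langle z\rangle$, and $\D(\Z)\leq_P\D(G)$ by Lemma \ref{l:reduction}.
\end{proof}

\begin{remark}
The corollary, unlike the theorem, needs serious number theory. As observed in \cite{GMO}, $\D(UT(3,O))$ reduces to $\D(O)$. So the corollary implies that $\D(O)$ is undecidable for every ring of algebraic integers $O$.
\end{remark}

\end{document}
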